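# Level Statistics and the Exact Pair-Breaking Gap in Ultrasmall Metallic Grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the loss of pairing in metallic grains with random energy levels, for even and odd electron number, without the mean-field approximation. For the reduced BCS model with arbitrary levels we derive an exact equation for the energy needed to break a pair, and bound this energy from both sides at every coupling. The bounds confine the critical level spacing of each grain to an explicit range, which stays finite as the Debye cutoff is removed. For the orthogonal ensemble we obtain the probability that a grain of mean spacing $d\gg\Delta$ shows pairing. It falls as $[\ln(d/\Delta)]^{-2}$ for even grains and as $[\ln(d/\Delta)]^{-5}$ for odd grains, with coefficients that we determine. The mean critical spacing is infinite, and the distribution of the gap has a sharp lower edge at $2d/\ln(d/\Delta)$.

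---

The tunneling spectra of single Al grains measured by Black, Ralph and Tinkham [1] raised the question of what remains of superconductivity when the level spacing $d$ exceeds the bulk gap $\Delta$. For equally spaced levels, von Delft et al. [2] found that the mean-field gap closes at $d=0.89\Delta$ in odd grains and at $3.56\Delta$ in even ones. Smith and Ambegaokar (SA) [3] replaced these levels by those of a random matrix. They obtained larger average critical spacings, and their numerical pairing probabilities $P_{e,o}(d)$ had long tails of undetermined form.

Mean-field theory, however, fails at $d\sim\Delta$. Matveev and Larkin [4] showed that pairing persists beyond this point with an effective coupling $d/\ln(d/\Delta)$. Sierra et al. [5] solved Richardson's exact equations [6] numerically for up to 260 random levels, and found a smooth crossover with strongly parity-dependent fluctuations. Analytic results for the excitation gap have come from expansions in the coupling [7] or in the inverse number of electrons [8]. The recent rigorous estimate of Hainzl and Panza [9] concerns the total energy. To our knowledge there is no explicit criterion for pairing in an individual grain that is valid for the interacting model, and no analytic result for the corresponding $P_{e,o}(d)$.

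In this paper we supply both. The criterion follows from the inequalities (21), which hold for every spectrum and every coupling. Combining them with level repulsion gives the asymptotic probabilities (31) and (32). We use neither an expansion in the coupling nor any assumption that different spacings are independent.

We begin by fixing the model and recalling the results to be generalized. There are $N$ distinct levels $\epsilon_j$ holding $N$ electrons, with $Nd=2\omega_c$ and $\Delta=2\omega_ce^{-1/\lambda}$. We set $d=1$, so that
$$L\equiv\ln(d/\Delta)=1/\lambda-\ln N .$$
Singly occupied levels are blocked and take no part in the pair scattering. In an even grain $\epsilon_0$ is the last filled level, and we break a pair by putting one electron on each of the levels $a=0$ and $b=1$. In an odd grain $\epsilon_0$ is already blocked, so we delete it and take $a=-1$, $b=1$.

In both cases let $h=\epsilon_b-\epsilon_a$, measure energies from $(\epsilon_a+\epsilon_b)/2$, and put $x_j=2\epsilon_j$. Then $x_a=-h$ and $x_b=h$. We call the other unblocked levels *spectators* and reserve the index $i$ for them; they have $|x_i|>h$. The pairs are governed by
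$$H=\sum_j x_jn_j-\lambda B^\dagger B,\qquad B=\sum_jB_j, \tag{1}$$
where $B_j$ removes a pair from level $j$ and $n_j=B_j^\dagger B_j$.

Let $\Psi$ be the ground state of $H$ with $M$ pairs, and $W$ its energy. Let $\chi$ and $W'$ be the ground state and energy of $M-1$ pairs on the spectators alone. The pair-breaking gap is
$$E=W'-W. \tag{2}$$
This is the spectroscopic gap of Ref. [5]. Without interaction $E=h$. We say that a grain *shows pairing* if $E\ge ch$, where $c>1$ is a fixed number, and write $P_{e,o}(d)$ for the probability of this event.

The mean-field criteria used by SA are
$$\frac1\lambda<\frac2h+\sum_i\frac1{|x_i|}\quad\text{(even)},\qquad \frac1\lambda<\sum_{j\ne0}\frac1{2|\epsilon_j-\epsilon_0|}\quad\text{(odd)}. \tag{3}$$
An exact statement is available for a single pair. Then $\Psi(j)\propto1/(x_j-W)$ and $W'=0$, which gives Cooper's equation [10],
$$\frac1\lambda=\frac1{E-h}+\frac1{E+h}+\sum_i\frac1{E+x_i}. \tag{4}$$
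We shall see that for many pairs the first two terms are unchanged, and that each term of the sum is replaced by a quantity which can be bounded explicitly.

Let us first establish a positivity property. Label configurations by the set $S$ of levels holding pairs. By the Perron-Frobenius theorem, $\Psi$ and $\chi$ are nondegenerate and have positive components. For two levels $j,k$, and a set $T$ of $M-1$ pairs on the other levels, define
$$\eta_{jk}(T)=\eta_{kj}(T)=\frac{\Psi(T+j)-\Psi(T+k)}{x_k-x_j}. \tag{5}$$
Let $H_{jk}$ be the Hamiltonian with these two levels removed, acting on functions of $T$. The Schrödinger equation at $T+j$ and at $T+k$ reads
$$\begin{aligned}&(H_{jk}+x_j-W)\,\Psi(T+j)=(H_{jk}+x_k-W)\,\Psi(T+k)=\zeta(T),\\ &\zeta(T)=\lambda\Big[\Psi(T+j)+\Psi(T+k)+\sum_{l\in T}\Psi(T-l+j+k)+\sum_{l\notin T+j+k}\Psi(T+l)\Big].\end{aligned} \tag{6}$$
Since $\zeta>0$, the scalar product of Eq. (6) with the ground state of $H_{jk}$ shows that $H_{jk}+x_j-W$ is positive definite. Its off-diagonal elements are nonpositive, so its inverse has nonnegative elements. Equation (6) also gives $(H_{jk}+x_j-W)\eta_{jk}=\Psi(T+k)$. It follows that $\eta_{jk}>0$: moving a pair to a lower level always increases the amplitude.

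Now take $j,k=a,b$, multiply Eq. (6) by $\chi(T)$ and sum over $T$. With $\phi_\sigma=\sum_T\chi(T)\Psi(T+\sigma)$ for $\sigma=a,b$, we find $(E-h)\phi_a=(E+h)\phi_b>0$. Thus $E>h$, and we may normalize so that
$$\phi_a=E+h,\qquad \phi_b=E-h,\qquad \sum_T\chi(T)\eta_{ab}(T)=1. \tag{7}$$
The same scalar product gives $E^2-h^2=2\lambda E+\lambda\sum_i(\alpha_i+\beta_i)$, where
$$\alpha_i=\sum_{T\ni i}\chi(T)\Psi(T-i+a+b),\qquad \beta_i=\sum_{T\not\ni i}\chi(T)\Psi(T+i). \tag{8}$$
We write $\lambda\sum_i\alpha_i=\theta(E^2-h^2)$ and $\lambda\sum_i\beta_i=\theta'(E^2-h^2)$. Then $\theta,\theta'\ge0$ and $\theta+\theta'<1$.

Next we use integrability. Let $\Pi_{jk}$ exchange the occupations of levels $j$ and $k$. The operators
$$U_j=n_j+\lambda\sum_{k\ne j}\frac{1-\Pi_{jk}}{x_j-x_k} \tag{9}$$
conserve the number of pairs and commute with $H$ [11]. Hence $U_j\Psi=u_j\Psi$. In the same way $U_i'\chi=u_i'\chi$, where $U'_i$ is built from the spectators alone. In components,
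$$\begin{aligned}u_j\Psi(S)&=\lambda\sum_{k\in S}\eta_{jk}(S-k),&& j\notin S,\\ (1-u_j)\Psi(S)&=\lambda\sum_{k\notin S}\eta_{jk}(S-j),&& j\in S.\end{aligned} \tag{10}$$
Let $\tau$ denote whichever of $a,b$ is not $\sigma$, and define the nonnegative numbers
$$X_i^\sigma=\sum_{T\not\ni i}\chi(T)\,\eta_{\sigma i}(T),\qquad Y_i^\sigma=\sum_{T\ni i}\chi(T)\,\eta_{\tau i}(T-i+\sigma). \tag{11}$$
Put $S=T+\sigma$ in Eq. (10), with $j=\tau$ in the first line and $j=\sigma$ in the second. Adding the two and summing against $\chi(T)$ gives
$$(1-u_\sigma+u_\tau)\,\phi_\sigma=\lambda\Big[2+\sum_i(X_i^\sigma+Y_i^\sigma)\Big].$$
If we divide by $\phi_\sigma$ and add the cases $\sigma=a,b$, the unknown eigenvalues cancel. We are left with the exact gap equation
$$\frac1\lambda=\frac1{E-h}+\frac1{E+h}+\sum_im_i,\qquad m_i=\frac12\sum_{\sigma=a,b}\frac{X_i^\sigma+Y_i^\sigma}{\phi_\sigma}. \tag{12}$$

Let us now see how the $m_i$ can be controlled. We fix one spectator and drop its index where possible. The operator $U_i-U_i'$ consists of the two terms $k=a,b$ of Eq. (9). Applied to $\Psi$ at $T+\sigma$, it gives $\lambda\eta_{\sigma i}(T)$ if $i\notin T$, and $-\lambda\eta_{\tau i}(T-i+\sigma)$ if $i\in T$. Summing against $\chi$, and using the symmetry of $U_i'$, we obtain
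$$X^\sigma-Y^\sigma=w\,\phi_\sigma,\qquad w=(u_i-u_i')/\lambda. \tag{13}$$
The essential point is that $w$ is the same for both values of $\sigma$.

With $\nu^\sigma=\sum_{T\ni i}\chi(T)\Psi(T+\sigma)\ge0$, the definition (5) gives
$$(x-x_\sigma)X^\sigma=\phi_\sigma-\nu^\sigma-\beta,\qquad (x-x_\tau)Y^\sigma=\alpha-\nu^\sigma. \tag{14}$$
Subtracting these and using Eq. (13), we get $xw\phi_\sigma-x_\sigma(X^\sigma+Y^\sigma)=\phi_\sigma-\alpha-\beta$. The difference between the cases $\sigma=a$ and $\sigma=b$ is $2xw+\sum_\sigma(X^\sigma+Y^\sigma)=2$. By Eq. (13) this can be written in the two forms
$$(x+E)w+Y^a+Y^b=1,\qquad (x-E)w+X^a+X^b=1. \tag{15}$$
Since $m=w+\sum_\sigma Y^\sigma/\phi_\sigma=-w+\sum_\sigma X^\sigma/\phi_\sigma$, we can eliminate $w$ to find
$$\begin{aligned}(E+x)\,m&=1+\frac{x-h}{E+h}\,Y^a+\frac{x+h}{E-h}\,Y^b,\\ (E-x)\,m&=1-\frac{x+h}{E+h}\,X^a-\frac{x-h}{E-h}\,X^b.\end{aligned} \tag{16}$$
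Both $x-h$ and $x+h$ have the sign of $x$. Positivity of the $X$'s and $Y$'s therefore gives
$$m\ge\frac1{E+|x|}\quad\text{for all spectators},\qquad m\le\frac1{E-|x|}\quad\text{if }|x|<E. \tag{17}$$

We still need an upper bound for $|x|>E$. Consider first $x>E$, where it suffices to bound $\alpha$. For $M=1$ we have $\alpha=0$. Otherwise let $\xi=\lambda B'\chi$, with $B'=\sum_iB_i$. This is a positive function of sets $V$ of $M-2$ pairs, and
$$A\equiv\sum_V\xi(V)\Psi(V+a+b)=\theta(E^2-h^2).$$
The exchange operators commute with $B'$, so $U_i'\xi=u_i'\xi-\lambda B_i\chi$. We evaluate $U_i\Psi=u_i\Psi$ at $V+a+b$ and sum against $\xi(V)$, which yields
$$\alpha+wA=\sum_{V\not\ni i}\xi(V)\big[\eta_{ai}(V+b)+\eta_{bi}(V+a)\big]\le qA,\qquad q=\frac1{x+h}+\frac1{x-h}. \tag{18}$$
The inequality comes from dropping the negative term in Eq. (5).

By Eq. (14), $Y^a+Y^b\le q\alpha$, so Eq. (15) gives $w\ge(1-q\alpha)/(x+E)$. Inserting this into Eq. (18), we have
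$$\alpha\,(x+E-qA)\le A\,[q(x+E)-1].$$
Because $A\le E^2-h^2$, the factor on the left obeys
$$x+E-qA\ \ge\ x+E-q(E^2-h^2)=(x-E)[q(x+E)-1]>0 .$$
Hence $\alpha\le A/(x-E)$. Equation (14) and the first of Eqs. (16) give $(E+x)m\le1+2E\alpha/(E^2-h^2)$, and so
$$m\le\frac{\theta}{|x-E|}+\frac{1-\theta}{|x+E|}. \tag{19}$$

For $x<-E$ we exchange filled and empty levels and send $x_j\to-x_j$. At fixed pair number this changes the Hamiltonians only by constants. It interchanges $a$ with $b$, $X$ with $Y$, and $\theta$ with $\theta'$, and leaves $E$ and $m$ unchanged. Thus $m\le\theta'/(|x|-E)+(1-\theta')/(|x|+E)$. Since $\theta'\le1-\theta$, Eq. (19) holds here too.

The number $\theta$ is common to all spectators, so the sum of the right-hand sides of Eq. (19) is largest at $\theta=0$ or $\theta=1$. For $y>h$ define
$$\begin{aligned}\Phi_-(y)&=\frac{2y}{y^2-h^2}+\sum_i\frac1{|x_i|+y},\\ \Phi_+(y)&=\frac{2y}{y^2-h^2}+\sum_{|x_i|\le y}\frac1{y-|x_i|}+\max_\pm\sum_{|x_i|>y}\frac1{|x_i\pm y|},\end{aligned} \tag{20}$$
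with $\Phi_+=\infty$ if some $|x_i|=y$. We can then summarize Eqs. (12), (17) and (19) as follows. *For every spectrum, either parity and every $\lambda>0$,*
$$\Phi_-(E)\le\frac1\lambda\le\Phi_+(E). \tag{21}$$

The first inequality says that the many-body gap is at least the one-pair gap of Eq. (4), computed after reflecting all the filled spectators to positive energy. It is an equality for $M=1$, so no better lower bound depending only on $h$ and the $|x_i|$ exists. It also reproduces the second-order expansion $E=h+\lambda+\lambda^2[1/(2h)+\sum_i(|x_i|+h)^{-1}]$.

For any $y>h$, Eq. (21) provides the two tests
$$\Phi_-(y)\ge1/\lambda\ \Rightarrow\ E\ge y,\qquad\qquad \Phi_+(y)<1/\lambda\ \Rightarrow\ E<y. \tag{22}$$
The first holds because $\Phi_-$ is decreasing. For the second, note that $E$ is continuous in the coupling and tends to $h$ as the coupling vanishes. If $E\ge y$, some $\lambda'\le\lambda$ would have $E=y$, and then $1/\lambda\le1/\lambda'\le\Phi_+(y)$.

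Let $\lambda_c$ be the smallest coupling at which a given sample shows pairing. We define its critical spacing by $\ln(d_c/\Delta)=1/\lambda_c-\ln N$. Then
$$\Phi_-(ch)-\ln N\ \le\ \ln\frac{d_c}{\Delta}\ \le\ \inf_{h<y\le ch}\Phi_+(y)-\ln N. \tag{23}$$
This replaces the criteria (3). Together with Eq. (22), it bounds $P_{e,o}(d)$ from both sides at every $d$. Distant levels contribute only $O(y/x_i^2)$ to $\Phi_+-\Phi_-$, so the width of the range stays finite as $N\to\infty$.

At $y=ch$ the first term of $\Phi_\pm$ is $K/h$, where
$$K=\frac{2c}{c^2-1}.$$
A convenient choice is $c=(1+\sqrt5)/2$, for which $K=2$ as in the even criterion (3). For equally spaced levels and $N\to\infty$ the sums reduce to digamma functions. With this $c$, and taking $y=3$ in the odd upper bound, we find
$$2.0<d_c^e/\Delta<5.1,\qquad 0.43<d_c^o/\Delta<2.6. \tag{24}$$
Both ranges contain the mean-field values of Ref. [2].

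We now turn to random levels. We use Dyson's circular orthogonal ensemble (COE), which has the bulk statistics of the Gaussian orthogonal ensemble and needs no unfolding [12]. The levels lie on a circle of circumference $N$. We choose one at random as $\epsilon_0$, and cut the circle so that the band is half filled. Two properties of this ensemble are needed, both uniform in $N$.

The first concerns clusters of levels. The $n$-level correlation function is
$$\rho_n(t_1,\dots,t_n)=\frac{N!\,\mathcal N_{N-n}}{(N-n)!\,N^n\,\mathcal N_N}\prod_{j<k}\Big|2\sin\frac{\pi(t_j-t_k)}N\Big|\ \Big\langle\prod_j|Z(t_j)|\Big\rangle. \tag{25}$$
Here $\mathcal N_N=\Gamma(1+N/2)/\Gamma(3/2)^N$, and $Z(t)$ is the characteristic polynomial of a COE matrix of size $N-n$, evaluated at $e^{2\pi it/N}$. By Hölder's inequality the average is at most its value at coinciding points, which is Morris's integral [13],
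$$\langle|Z|^n\rangle=\prod_{l=0}^{N-n-1}\frac{\Gamma(1+n+l/2)\,\Gamma(1+l/2)}{\Gamma(1+n/2+l/2)^2}.$$

Write $\|f\|_p=\langle|f|^p\rangle^{1/p}$. Bernstein's inequality [14] states that differentiating a polynomial on the unit circle increases its $L^n$ norm by at most its degree. With rotation invariance this gives $\|Z(t)-Z(0)\|_n\le2\pi|t|\,\|Z(0)\|_n$. The average in Eq. (25) is therefore $\langle|Z|^n\rangle[1+O(r)]$ when all the points lie within a distance $r$.

Stirling's formula now shows that $\rho_n/\prod_{j<k}|t_j-t_k|$ is bounded. As $r\to0$ and $N\to\infty$, it tends to the standard values $\pi^2/6$ for $n=2$ and $\pi^4/45$ for $n=3$. Let $F_n(r)$ be the probability that $n$ given consecutive levels span less than $r$. We obtain it by integrating $\rho_n$, with an error from intervening levels that is bounded by the integral of $\rho_{n+1}$. The result is
$$F_n(r)\le C_n\,r^{(n-1)(n+2)/2},\qquad F_2(r)\simeq\frac{\pi^2}{12}r^2,\qquad F_3(r)\simeq\frac{\pi^4}{1350}r^5. \tag{26}$$
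The distribution function of $h$ is $F_2$ for even grains and $F_3$ for odd grains.

The second property is spectral rigidity. Alternate levels of two superposed, independent COE spectra form a circular unitary spectrum [15]. In the latter, the number of levels in an arc is a sum of independent Bernoulli variables [16]. By Jensen's inequality, the COE count in an arc of length $l$ then deviates from $l$ by at most $C_p(1+l)^{1/2}$ in every norm $\|\cdot\|_p$.

Averaging over the choice of $\epsilon_0$ is the same as summing over the levels in a fixed unit arc. If the $j$ spacings following one of these levels differ in total from $j$ by more than $v$, the count in one of two fixed arcs, of length at most $j+v+1$, is wrong by at least $v-1$. The Schwarz inequality thus shows that the $j$th spectator on either side has $|x|=2j+D_j$, with $\|D_j\|_p\le C_pj^{1/2}$. It shows also that $h$ has bounded moments.

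Define
$$R(y)=\sum_i\frac1{y+|x_i|}-\ln\Big(1+\frac Ny\Big),\qquad Q=\sum_i\frac1{(1+|x_i|)^2},$$
with $y\ge1$. If $|D_j|\le(y+2j)/2$, the $j$th term of $R(y)$ differs from $1/(y+2j)$ by at most $2|D_j|/(y+2j)^2$. The opposite event has probability smaller than any power of $1/(y+j)$. Summing over $j$, and treating $Q$ in the same way, we get for every $p$
$$\|h\|_p\le C_p,\qquad\|Q\|_p\le C_p,\qquad\|R(y)\|_p\le C_p\,y^{-1/2}. \tag{27}$$

Consider first large grains, $d\ll\Delta$. Fix $0<\delta<1$ and take $y=(1-\delta)\Delta$. Either $y\le h<E$, or $\Phi_-(y)\ge1/\lambda+|\ln(1-\delta)|+R(y)$. Equations (22) and (27) then give, for every $p$,
$$\mathrm{Prob}\,[E<(1-\delta)\Delta]=O\big((d/\Delta)^p\big),\qquad 1-P_{e,o}(d)=O\big((d/\Delta)^p\big). \tag{28}$$

Next consider small grains, $L\to\infty$. Outside an event of arbitrarily small probability, $h$, $1/h$, $Q$, $|R(1)|$ and $1/(\min_i|x_i|-h)$ are bounded by a constant independent of $N$. For such samples $\Phi_\pm(y)=\ln N+1/(y-h)+O(1)$ when $y$ is near $h$. Restoring $d$, we conclude from Eq. (22) that a typical grain of either parity has
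$$E=h+\frac{d}{\ln(d/\Delta)+O(1)}. \tag{29}$$
This establishes the logarithm of Ref. [4] for the exact gap with random levels. It also shows that a typical small grain does not show pairing.

To find $P_{e,o}(d)$ we must therefore examine the rare samples. Call a sample *regular* if $h$, $Q$ and $|R(1)|$ are all below $L^{1/20}$. By Eq. (27), this fails with probability smaller than any power of $1/L$. Put $r=L^{-2/3}$, and call a sample *crowded* if some $|x_i|<r$. Crowding requires three consecutive levels within a distance $r$ in an even grain, and four in an odd grain. By Eq. (26) its probability is $O(L^{-10/3})$ and $O(L^{-6})$ respectively. There remain two cases for regular samples that are not crowded.

Suppose that $h>r/4$. The number $n$ of spectators with $|x_i|\le2ch+1$ is at most $(2ch+2)^2Q=O(L^{3/20})$. We can choose $y$ between $(1+c)h/2$ and $ch$ at a distance at least $(c-1)h/[4(n+1)]$ from all these $|x_i|$. These spectators and the first term of Eq. (20) then contribute $O((n+1)^2/h)$ to $\Phi_+(y)$. For every other spectator,
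$$\frac1{|x_i|-y}\le\frac1{1+|x_i|}+\frac{2(1+y)}{(1+|x_i|)^2}.$$
Hence $\Phi_+(y)\le\ln N+O(L^{29/30})<1/\lambda$ for large $L$, and the grain does not show pairing.

Suppose instead that $h\le r/4$, and let $h<y\le r/2$. At most $9Q$ spectators have $|x_i|<2$, and each contributes at most $2/r$. Each remaining term differs from $1/(1+|x_i|)$ by $O((1+|x_i|)^{-2})$. The two bounds therefore coincide to leading order:
$$\Phi_\pm(y)=\ln N+\frac{2y}{y^2-h^2}+O(L^{3/4}).$$
The solution of $2y/(y^2-h^2)=L+O(L^{3/4})$ lies in the allowed range of $y$, so Eq. (22) determines the gap,
$$E=\frac{1+\sqrt{1+L_*^2h^2}}{L_*},\qquad L_*=L+O(L^{3/4}). \tag{30}$$

In this second case $E\ge ch$ is equivalent to $h\le K/L_*$. The probability of that event is given by Eq. (26), and it dominates the probabilities of the irregular and crowded samples. We arrive at our main statistical result. *As $d/\Delta\to\infty$ and $N\to\infty$, at any relative rate,*
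$$P_e(d)\simeq\frac{\pi^2}{12}\left[\frac{K}{\ln(d/\Delta)}\right]^2,\qquad P_o(d)\simeq\frac{\pi^4}{1350}\left[\frac{K}{\ln(d/\Delta)}\right]^5, \tag{31}$$
where $\simeq$ means that the ratio tends to one. The second test in Eq. (22) excludes pairing at all weaker couplings as well, so the same formulas give $\mathrm{Prob}[d_c\ge d]$.

Equation (30) also gives the lower end of the gap distribution. Since $E>h$, the event $E\le t/L$ involves only small $h$. For fixed $t>2$ it corresponds to $h\le\sqrt{t(t-2)}/L$ to leading order, so that
$$\mathrm{Prob}\Big[E\le\frac{t\,d}{L}\Big]\simeq\begin{cases}\dfrac{\pi^2}{12}\,\dfrac{t(t-2)}{L^2}&\text{(even)},\\[10pt] \dfrac{\pi^4}{1350}\,\dfrac{[t(t-2)]^{5/2}}{L^5}&\text{(odd)}.\end{cases} \tag{32}$$
For fixed $t<2$, the inequalities $E\le t/L$ and $\Phi_-(E)\le1/\lambda$ would imply $L\ge2L/t+R(1)$. No regular sample, crowded or not, can satisfy this at large $L$. The probability is then smaller than any power of $1/L$, and the distribution has a sharp edge at $2d/\ln(d/\Delta)$.

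We can now compare with the results of SA. The same estimates apply to their criteria (3). On regular samples with no three levels within $r$ at the Fermi energy, the even sum is $\ln N+2/h+O(L^{3/4})$. The odd sum is $\ln N+1/(2s)+O(L^{3/4})$, where $s$ is the smaller of the two spacings next to $\epsilon_0$. The tails of their numerical curves therefore have the limiting forms
$$P_e^{\rm MF}(d)\simeq\frac{\pi^2}{3\ln^2(d/\Delta)},\qquad P_o^{\rm MF}(d)\simeq\frac{\pi^2}{24\ln^2(d/\Delta)}. \tag{33}$$
For even grains this agrees with Eq. (31) at $K=2$. For odd grains the exponents differ. The mean-field criterion ties the chemical potential to the blocked level, so one close neighbor is enough to satisfy it. The exact pair-breaking gap is large relative to $h$ only when the levels on both sides of the blocked one are close together, and this requires a cluster of three.

Equation (23) gives $d_c/\Delta\ge e^{K/h}/N$, while the distribution of $h$ vanishes only as a power at the origin. Every positive moment of $d_c/\Delta$ is therefore infinite, for both parities. The finite averages of SA come from averaging the gap equation, and should be read as estimates of $\exp\langle\ln d_c\rangle$.

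Their conclusion that randomness favors pairing does hold for this logarithmic average in the interacting model, at least for $c$ near 1. Each spacing has unit mean, so Jensen's inequality and Eq. (23) give
$$\langle\ln d_c\rangle-\ln d_c^{\rm eq}\ \ge\ K\Big[\Big\langle\frac1h\Big\rangle-\frac1{\langle h\rangle}\Big]-\big[\Phi_+(ch)-\Phi_-(ch)\big]^{\rm eq}, \tag{34}$$
where "eq" refers to equal spacing. By Eq. (26) the first bracket exceeds a positive constant for large $N$. As $c\to1$ the second bracket stays bounded while $K$ diverges, so the right-hand side is positive for both parities.

Finally, let us consider what this means for experiment. When an electron tunnels onto an odd grain, it can complete a pair or leave two electrons unpaired. The energy difference between these final states is the even gap $E$, whose evaluation SA left open. In a normal grain the distribution of this difference extends to zero. Equation (32) predicts that pairing removes this part of the distribution, even when $d\gg\Delta$. A related gap, in the magnetization of weakly coupled grains, was proposed in Ref. [7]. Equation (31) predicts that gaps dominated by pairing become rare only very slowly as the grains shrink, and that they are much rarer in odd grains than in even ones.

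In a real material $d$ cannot exceed $\omega_c$. This cuts off the tails, and limits $\ln(d/\Delta)$ to about 5 in Al. At such values one should use Eqs. (22) and (23), which hold at any $d$ and require only the one-electron levels. The two bounds meet in the limit (30), but they do not fix $P_{e,o}(d)$ exactly at $d\sim\Delta$. In the bulk limit the lower bound gives $E\gtrsim\Delta$, half of the true value $2\Delta$. Closing these remaining differences would require more information about the positive quantities in Eq. (16).
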